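\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PSW}{\operatorname{PSW}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\F}{\mathbb F}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Maximizing $p$-Mean Social Welfare with Few Features:\\
Approximation Schemes for Low-Rank Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods when additive utilities have low rank: each agent and each good has a vector of $d$ nonnegative features, and values are inner products. This includes instances with $d$ agent types and instances with $d$ item types, but even for $d=2$ all agents and all goods may be different. We give a deterministic PTAS for $p$-mean welfare for every fixed $d$ and every fixed $p\in\mathbb Q\cup\{-\infty\}$. In particular, the Santa Claus problem has a PTAS for every fixed number of features, although makespan minimization is NP-hard to approximate below $3/2$ already at rank three. For Nash welfare, it suffices that the ordinary rank of the utility matrix is fixed, and both agent and item multiplicities may be encoded in binary. We also show that, for every $p<1$, there is no PTAS with $O(\log n)$ features unless $\mathsf P=\mathsf{NP}$. Under the Exponential Time Hypothesis, this excludes running time $L^{2^{o(d)}}$ on inputs of length $L$. For fixed accuracy and $p\ne0$, our scheme takes time $L^{2^{O(d\log d)}}$.
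\end{abstract}

\tableofcontents

\section{Introduction}

The $p$-mean of the agents' utilities is a standard measure of the quality of an allocation. It gives utilitarian welfare at $p=1$, Nash welfare at $p=0$, and egalitarian welfare at $p=-\infty$. Maximizing the last of these is known as the Santa Claus problem. For general additive utilities, neither Nash nor egalitarian welfare has a polynomial-time approximation scheme (PTAS) unless $\mathsf P=\mathsf{NP}$~\cite{Lee,BD}. It is therefore natural to ask which kinds of similarity among preferences make near-optimal allocations computable.

One answer is repetition. Nguyen and Elbassioni~\cite{NE} give approximation schemes when there are few item types and when there are few agent types. The two schemes use different methods, and both rely on many agents or many goods being identical.

A weaker form of similarity is that values are explained by a few features. Good $j$ has a vector $b_j\in\mathbb Q^d_{\ge0}$ of attributes, agent $i$ has a vector $a_i\in\mathbb Q^d_{\ge0}$ of weights, and her value for the good is $\ip{a_i}{b_j}$. If there are $d$ agent types, we can take the $a_i$ to be unit vectors. If there are $d$ item types, we can take the $b_j$ to be unit vectors. The feature model is much richer than either case, because the vectors can vary over many orders of magnitude in each coordinate separately. For makespan minimization, this freedom makes three dimensions as hard as the general problem is known to be~\cite{MPR}.

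We show that welfare maximization behaves differently. Our contributions are the following.
\begin{itemize}
\item For every fixed number of features and every fixed $p\in\mathbb Q\cup\{-\infty\}$, we give a PTAS (Theorem~\ref{thm:main}). Agents are listed individually, and item multiplicities may be binary. We are not aware of an earlier PTAS for Nash or egalitarian welfare even with two features.
\item For Nash welfare, we give a PTAS whenever the utility matrix has fixed rank over the reals (Theorem~\ref{thm:nash}). No factorization is needed, and both multiplicities may be binary.
\item For every $p<1$, we prove hardness of approximation with logarithmically many features (Theorem~\ref{thm:hard}). Under the Exponential Time Hypothesis (ETH), the exponent in the running time cannot be $2^{o(d)}$.
\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{l|c|c|c}
Restriction & Egalitarian & Nash & Other fixed $p<1$\\\hline
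$O(1)$ item types & FPTAS~\cite{NE} & FPTAS~\cite{NE} & FPTAS~\cite{NE}\\
$O(1)$ agent types & EPTAS~\cite{JM} & PTAS~\cite{NER} & PTAS~\cite{NE}\\
$O(1)$ features & PTAS [here] & PTAS [here] & PTAS [here]\\
$O(\log n)$ features & no PTAS [here] & no PTAS [here] & no PTAS [here]
\end{tabular}
\caption{Approximability with individually listed agents and goods. The last row assumes $\mathsf P\ne\mathsf{NP}$.}
\label{tab}
\end{table}

Table~\ref{tab} compares these results with earlier work. Our schemes cannot be made fully polynomial for $p<1$, since an FPTAS for one agent type would imply $\mathsf P=\mathsf{NP}$~\cite{NE}.

\section{Related Work}

For general additive utilities, Barman, Krishnamurthy, and Vaish~\cite{BKV} approximate Nash welfare within a factor arbitrarily close to $e^{1/e}$, and Viswanathan~\cite{Vis} recently improved on this factor. For egalitarian welfare, Chakrabarty, Chuzhoy, and Khanna~\cite{CCK} give a polynomial-time $m^{\epsilon}$-approximation for every fixed $\epsilon>0$, where $m$ is the number of goods. Bez\'akov\'a and Dani~\cite{BD} show that factors below $2$ are NP-hard to achieve.

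Approximation schemes for egalitarian welfare are known for identical agents~\cite{Woe}, for one feature~\cite{AE}, and for a fixed number of agent types~\cite{JM}. Epstein and Sgall~\cite{ES} treat a wider class of objectives on related machines, which corresponds to one feature. With binary multiplicities and a fixed number of agent types, Nguyen, Elbassioni, and Rothe~\cite{NER} give a PTAS for Nash welfare. Nguyen and Elbassioni~\cite{NE} extend it to every finite rational $p<1$ and give an FPTAS for a fixed number of item types. When both numbers of types are small, Jansen, Ohnesorge, and Schumacher~\cite{JOS} obtain exact fixed-parameter algorithms for fixed $p<1$, $p\ne0$.

The inner-product model was introduced for makespan minimization by Bhaskara, Krishnaswamy, Talwar, and Wieder~\cite{BKTW}, who gave a quasi-polynomial scheme for rank two. Chen, Marx, Ye, and Zhang~\cite{CMYZ} ruled out a PTAS for rank three. Maack, Pukrop, and Rodriguez Rasmussen~\cite{MPR} strengthened this to hardness below $3/2$. Makespan minimization and the Santa Claus problem are closely related in general~\cite{BLMRS}, and Theorem~\ref{thm:main} separates them at fixed rank. The hardness results of~\cite{MPR} for resource-restricted Santa Claus instances do not conflict with ours, since those utility matrices need not have low rank.

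We use several established tools. Sweeping through scales while remembering a bounded window goes back to Hochbaum and Shmoys~\cite{HS}. Our ordering lemma is a variant of envy-cycle elimination~\cite{LMMS}, and our final rounding is that of Shmoys and Tardos~\cite{ST}. Section~\ref{sec:nash} uses a maximum-volume basis, also called a barycentric spanner~\cite{AK}. The new step is to show that an optimal allocation admits one sweep along which only boundedly many kinds of obligations are open, however differently the $d$ scales evolve.

\section{Allocation Setting and Notation}

There are $n$ agents and $m$ goods. An allocation $X=(X_1,\dots,X_n)$ is a partition of the goods, and $u_i(X_i)=\sum_{j\in X_i}u_i(j)$, where all values are nonnegative rationals. For finite $p\ne0$,
\[
\PSW_p(X)=\Bigl(\frac1n\sum_{i=1}^n u_i(X_i)^p\Bigr)^{1/p}.
\]
The welfare $\PSW_0$ is the geometric mean of the utilities, and $\PSW_{-\infty}$ is their minimum. For $p\le0$, the welfare is zero if some utility is zero. We write $\OPT_p$ for the optimum and $L$ for the input length. The parameter $p$ is fixed, and hidden constants may depend on it.

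An instance \emph{with $d$ features} lists vectors $a_i,b_j\in\mathbb Q_{\ge0}^d$ and has $u_i(j)=\ip{a_i}{b_j}$. Its utility matrix has rank at most $d$. Inequalities and maxima of vectors are taken coordinatewise. For $T\subseteq[d]=\{1,\dots,d\}$, the vector $g|_T$ agrees with $g$ on $T$ and is zero elsewhere. Logarithms are binary.

In the \emph{compact model} of~\cite{NE}, the input lists agent types and item types with binary multiplicities. The output lists, for each agent type, bundles and the number of agents receiving each of them. We use this model in Section~\ref{sec:nash}.

\section{Hardness Results}

\begin{theorem}[Hardness with logarithmically many features]\label{thm:hard}
For every fixed $p\in[-\infty,1)$ there is an $\varepsilon_p>0$ such that, on instances with $d=O(\log n)$ features, it is NP-hard to distinguish $\OPT_p\ge1$ from $\OPT_p<1-\varepsilon_p$. Under ETH, no algorithm achieves the guarantee $1-\varepsilon_p$ in time $L^{2^{o(d)}}$.
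\end{theorem}

\begin{proof}
We use the following result of Petrank~\cite{Pet}. There are constants $\gamma>0$ and $\Delta$ for which it is NP-hard to distinguish two kinds of three-dimensional matching instances: those with a perfect matching, and those whose matchings have at most $(1-\gamma)N$ triples. Here the three ground sets have $N$ elements each, and every element lies in at most $\Delta$ triples. We may assume that every element lies in some triple.

Create an agent for each triple, so that $N\le n\le\Delta N$. Create one good for each element of the second and third sets. For an element $e$ of the first set, create $\deg(e)-1$ goods associated with $e$. Thus $m=n+N\le2n$. The \emph{ideal} values of agent $(e_1,e_2,e_3)$ are $1$ for the goods of $e_1$, $1/2$ for the goods of $e_2$ and $e_3$, and $0$ otherwise.

Let $\delta$ be the reciprocal of a large integer constant, and let $\ell=\lceil\log(3N)\rceil$. A random word of length $\ell$ over $4^{1/\delta}$ letters agrees with a given word in at least $\delta\ell$ positions with probability at most $2^\ell4^{-\ell}\le1/(3N)$. A greedy search through the polynomially many words therefore gives each element a word such that any two agree in at most $\delta\ell$ positions. Let $\chi_e$ be the incidence vector of the (position, letter) pairs of the word of $e$. Its dimension is $d=4^{1/\delta}\ell=O(\log n)$. Give the goods of $e$ the vector $\chi_e/\ell$, and give agent $(e_1,e_2,e_3)$ the vector $\chi_{e_1}+(\chi_{e_2}+\chi_{e_3})/2$. Every actual value exceeds the ideal value by an amount in $[0,2\delta]$.

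Given a perfect matching, give each matched triple the goods of its second and third elements. Give every other triple one good of its first element. All utilities are at least $1$.

Now consider any allocation in a negative instance. For each element $e$ of the first set, choose a triple containing $e$ that receives no good of $e$. The chosen triples of ideal utility $1$ form a matching. Hence at least $\gamma n/\Delta$ agents have an ideal utility that differs from $1$, and therefore differs from it by at least $1/2$. The average ideal utility is at most $1$.

Put $\alpha=(1+\max\{p,0\})/2$. The convex function $1+\alpha(t-1)-t^\alpha$ is nonnegative, and it is at least a constant $c_0>0$ when $|t-1|\ge1/2$. The average excess of actual over ideal utility is at most $4\delta$. Since $t^\alpha$ is subadditive and concave,
\[
\frac1n\sum_i u_i(X_i)^\alpha\le1-\frac{c_0\gamma}{\Delta}+(4\delta)^\alpha .
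\]
For small $\delta$, the right side is less than $1-\varepsilon_p$, where $\varepsilon_p=c_0\gamma/(2\Delta)$. Hence $\PSW_p(X)\le\PSW_\alpha(X)<1-\varepsilon_p$.

On these instances, $L^{2^{o(d)}}=2^{L^{o(1)}}$. An algorithm with this running time would contradict ETH.
\end{proof}

\section{A PTAS for $p$-Mean Welfare with a Fixed Number of Features}

\begin{theorem}\label{thm:main}
Fix $p\in\mathbb Q\cup\{-\infty\}$, $d\ge1$, and $\varepsilon\in(0,1)$. Given an instance with $d$ features, one can compute in deterministic polynomial time an allocation $X$ with $\PSW_p(X)\ge(1-\varepsilon)\OPT_p$. For $p\ne0$, the running time is $L^{(2d/\varepsilon)^{O(d)}}$.
\end{theorem}

The case $p=0$ follows from Theorem~\ref{thm:nash}, whose proof is independent of this section. We assume $p\ne0$ below, and ``$p<0$'' includes $p=-\infty$. We also assume $\OPT_p>0$. For $p<0$, this is tested by bipartite matching, and for $p>0$ it means that some value is positive.

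\subsection{Algorithmic overview}

The algorithm processes agents and goods one at a time. A processed agent is remembered only through a \emph{label}, which is a vector below her own. Separately, the algorithm opens $n$ \emph{roles}. A role uses one label and makes a bounded number of \emph{requests} for goods, and each processed good may serve an open request. We search over all such executions in which only boundedly many kinds of labels and requests are outstanding. This is a path problem in an acyclic graph of polynomial size.

The main task is to show that an optimal allocation is represented by such an execution. We order the agents so that none of them strongly envies a later one. Because all terms of an inner product are nonnegative, this bounds each term separately. The remaining goods then lie in a shrinking box, and the agents are described by a second monotone family of boxes. Every nonzero coordinate of an outstanding label is within a constant factor of the corner of the current agent box, so there are few labels.

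Requests for many small goods require a different argument, since they can remain open for a long time. If two such requests weigh the same features in very different proportions, their owners can trade and improve the allocation. Optimality thus bounds the number of open requests of different kinds as well.

For makespan minimization, the corresponding envy argument gives lower bounds on inner products. These do not control the individual terms.

\subsection{Rounding, requests, and roles}

Let $\eta$ be the largest power of $1/2$ that is at most $\varepsilon/(2d+6)$. Let $C=\lceil2^{1/|p|}\rceil$ for finite $p$, and let $C=1$ for $p=-\infty$. Put
\begin{gather*}
\beta=\frac{\eta}{2^d},\qquad H=\frac{2dC}{\beta},\qquad \Gamma=\frac{dC}{\beta\eta^2},\\
D_0=2^{d+1}\Bigl(\eta^{-2}\bigl(1+2\lceil\log(2H\Gamma)\rceil\bigr)\Bigr)^d,\qquad
D=D_0+\frac2\beta+2^d .
\end{gather*}
Then $D=(2d/\varepsilon)^{O(d)}$. Let $M$ be the least power of two that is at least $\max\{m,2\}$.

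We use the floating-point numbers
\[
\F=\{r2^e:\ r,e\in\mathbb Z,\ 1/\eta\le r<2/\eta\}.
\]
This set contains all powers of two and is closed under doubling and halving. Rounding a positive number down to $\F$ retains at least a fraction $1-\eta$ of it. Every interval $[x,2x)$ contains at most $\eta^{-2}$ quotients of two elements of $\F$. Consequently,
\begin{equation}\label{eq:grid}
[x,\Lambda x]\text{ contains at most }\eta^{-2}(1+\log\Lambda)\text{ such quotients}
\qquad(x>0,\ \Lambda\ge1).
\end{equation}
Round every nonzero coordinate of every $a_i$ and $b_j$ down to $\F$. This multiplies each value by a factor in $[(1-\eta)^2,1]$. Until Section~\ref{sec:final}, all notation refers to the rounded instance.

Let $v_{\min}$ be the least positive product $a_{it}b_{jt}$, and let $v_{\max}=\max_iu_i([m])$. Define the sets of labels and thresholds by
\[
\mathcal G=\{a_i|_T:\ i\in[n],\ T\subseteq[d]\},\qquad
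\Theta=\F\cap\Bigl[\frac{\beta v_{\min}}{2M},\,v_{\max}\Bigr].
\]
A \emph{request type} is a pair $(f,c)$, where $c\in\{1,M\}$ and $f=g/\theta$ for some $g\in\mathcal G$ and $\theta\in\Theta$. It is a \emph{unit} type if $c=1$ and a \emph{bulk} type if $c=M$. The weight of good $j$ for this type is
\[
w_{f,1}(j)=\begin{cases}1,&\ip f{b_j}\ge1,\\0,&\text{otherwise},\end{cases}
\qquad
w_{f,M}(j)=\min\{M,\ip f{b_j}\}.
\]

A \emph{role} consists of a label $g\in\mathcal G$ and a list of at most $D$ requests. A request specifies a set $T\subseteq[d]$, a threshold $\theta\in\Theta$, a value $c\in\{1,M\}$, and an amount $x$. Its type is $(g|_T/\theta,c)$. Unit requests have $x=1$, and bulk requests have $x\in[mM]$. The \emph{value} of the role is
\[
\nu=\sum_{\text{unit requests}}\theta+\sum_{\text{bulk requests}}\theta\max\{0,x-M\}.
\]
For $p<0$, only roles of positive value are allowed.

\subsection{The dynamic program}

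A \emph{box} of goods is a set $\{j:b_j\le z\}$ with $z\in\mathbb R^d$. There are at most $(m+1)^d$ boxes, including the empty set and the set of all goods. A set of goods is \emph{simple} if it equals $A\cup(A'\cap I)$, where each of $A,A'$ is a box or the complement of a box, and $I$ is an initial segment of the input order. Boxes and simple sets of agents are defined in the same way from the vectors $a_i$.

A \emph{state} $(P,Q,\kappa,\lambda)$ consists of:
\begin{itemize}
\item a simple set $P$ of processed agents and a simple set $Q$ of processed goods;
\item a counter $\kappa(g)\in\{-n,\dots,n\}$ for each label, with at most $D$ nonzero counters;
\item a counter $\lambda(f,c)\in\{0,\dots,mM\}$ for each request type, with at most $D$ nonzero counters.
\end{itemize}
The following transitions are allowed whenever the result is again a state.
\begin{enumerate}
\item \emph{Process an agent.} Add an agent $i\notin P$ to $P$. Increase $\kappa(g)$ by one for some label $g\le a_i$.
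\item \emph{Open a role.} Choose a role and decrease the counter of its label by one. Add the amount of each of its requests to the counter of that request's type.
\item \emph{Process a good.} Add a good $j\notin Q$ to $Q$. Optionally, decrease one counter $\lambda(f,c)$ by a positive integer that is at most $w_{f,c}(j)$.
\item \emph{Double a bulk type.} If $\lambda(f,M)>0$ and $(2f,M)$ is a request type, add $2\lambda(f,M)$ to $\lambda(2f,M)$ and set $\lambda(f,M)$ to zero.
\end{enumerate}
Every transition lexicographically increases the triple
\[
\Bigl(|P|+|Q|,\ \ |P|-\sum_g\kappa(g),\ \ \sum_{f,c}\lambda(f,c)\Bigr).
\]
The state graph is therefore acyclic. A path is \emph{complete} if it leads from $(\varnothing,\varnothing,0,0)$ to $([n],[m],0,0)$.

\subsection{Reconstructing an allocation}

\begin{lemma}[Reconstruction]\label{lem:sound}
A complete path opens exactly $n$ roles. From it, one can compute in polynomial time an allocation and a bijection between agents and roles such that every agent's utility is at least the value of her role.
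\end{lemma}

\begin{proof}
Since $\kappa$ ends at zero, each label is used by equally many agents and roles. Match them accordingly. An agent $i$ whose role has label $g$ then satisfies $a_i\ge g$.

We first assign goods to requests fractionally. Let $x_e$ be the amount of request $e$, and let $w_e$ be the weight function of its original type. Follow the path and maintain a current type and an outstanding amount for every opened request. Each counter $\lambda$ is the sum of the outstanding amounts of its type. A doubling changes the current type of the requests concerned and doubles their outstanding amounts.

Suppose that good $j$ decreases a counter by $q$. Write $q=\sum_eq_e$, where the nonnegative integers $q_e$ do not exceed the outstanding amounts of the requests of that type. Subtract them, and put $\xi_{ej}=q_e/q$. If $q_e>0$ and request $e$ has been doubled $k$ times, its current weight function is at most $2^kw_e$. Hence $q\le2^kw_e(j)$ and $\xi_{ej}w_e(j)\ge q_e/2^k$. All outstanding amounts end at zero, so
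\[
\sum_j\xi_{ej}w_e(j)\ge x_e\quad\text{for every }e,
\qquad
\sum_e\xi_{ej}\le1\quad\text{for every }j.
\]

We round as in~\cite{ST}. For each request $e$, sort the goods with $\xi_{ej}>0$ by nonincreasing $w_e(j)$. Cut their mass into consecutive full groups of mass one and a remainder of mass less than one, splitting goods where necessary. This gives a fractional matching between groups and goods that covers all full groups. Compute an integral matching with the same property.

A unit request has mass at least one on goods of weight one. It therefore receives a good with $\ip f{b_j}\ge1$. For a bulk request, the good matched to a full group has weight at least the weighted mass of the next group or of the remainder. The first group has weighted mass at most $M$. The request therefore receives total weight at least $x_e-M$.

Give each agent the goods received by the requests of her role. For a request with $f=g|_T/\theta$, we have $u_i(j)\ge\theta\ip f{b_j}$. Summing proves the utility bound. Any remaining goods are assigned arbitrarily.
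\end{proof}

\subsection{The structure of an optimal allocation}

Fix an optimal allocation $X$ and write $U_i=u_i(X_i)$. For $p=-\infty$, choose $X$ so that its nondecreasingly sorted utility vector is lexicographically largest. In every case, $X$ is Pareto optimal. The objects in this subsection and the next are used only in the analysis.

\begin{lemma}[Ordering]\label{lem:order}
The agents can be numbered so that:
\begin{enumerate}
\item[(a)] $u_i(X_k)\le CU_i$ whenever $k\ge i$;
\item[(b)] $u_k(X_i)\le CU_i$ whenever $k\le i$ if $p<0$, and whenever $k\ge i$ if $p>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p>0$, and sort the agents by nonincreasing $U_i$. For $i<k$, swapping their bundles does not improve the welfare. Thus
\[
u_i(X_k)^p+u_k(X_i)^p\le U_i^p+U_k^p\le2U_i^p,
\]
which gives both assertions.

Let $p<0$, and draw an arc from $i$ to $k$ if $u_i(X_k)>C\min\{U_i,U_k\}$. Suppose that these arcs contain a cycle, and give each agent on it the bundle of her successor. For finite $p$, every arc satisfies $u_i(X_k)^p<(U_i^p+U_k^p)/2$. Summing over the cycle shows that $\sum_iU_i^p$ strictly decreases. For $p=-\infty$, the least utility on the cycle strictly increases. Both conclusions contradict the choice of $X$.

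We can therefore number the agents so that every arc leads to a smaller number. Then $u_i(X_k)\le C\min\{U_i,U_k\}$ for $i\le k$, which gives (a) and (b).
\end{proof}

We use this numbering from now on. The input order in the definition of simple sets is unaffected.

\medskip\noindent\textbf{Boxes of goods.}
For $s\in[n]$, let $z(s)$ be the maximum of the vectors $b_j$ with $j\in X_s\cup\dots\cup X_n$, or zero if there are none. Put
\[
V_s=\{j:b_j\le z(s)\},\qquad V_{n+1}=\varnothing .
\]
Then $[m]=V_1\supseteq\dots\supseteq V_{n+1}$ and $X_s\subseteq V_s$. For $i\le s$, Lemma~\ref{lem:order}(a) gives $a_{it}z_t(s)\le CU_i$ in each coordinate $t$. Hence
\begin{equation}\label{eq:box}
\ip{a_i}{z(s)}\le dCU_i\qquad(i\le s).
\end{equation}

\medskip\noindent\textbf{Boxes of agents.}
Put $P_0=\varnothing$ and $P_n=[n]$. Define $y(s)$ for $s\in[n]$, and $P_s$ for $0<s<n$, by
\[
\begin{aligned}
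y(s)&=\max_{k\le s}a_k,& P_s&=\{k:a_k\le y(s)\}&&\text{if }p<0,\\
y(s)&=\max_{k\ge s}a_k,& P_s&=\{k:a_k\not\le y(s+1)\}&&\text{if }p>0.
\end{aligned}
\]
The sets $P_s$ are nested. We have $P_s\supseteq[s]$ in the first case and $P_s\subseteq[s]$ in the second. Write $B_i=\sum_{j\in X_i}b_j$. In both cases, Lemma~\ref{lem:order}(b) gives
\begin{equation}\label{eq:agentbox}
y_t(i)B_{it}\le CU_i\qquad(t\in[d]).
\end{equation}

\medskip\noindent\textbf{Significant features.}
If $U_i=0$, put $S_i=\varnothing$. Otherwise, put $S_i=\{t:a_{it}B_{it}\ge\eta U_i\}$. The label of agent $i$ will be $g_i=a_i|_{S_i}$. For $j\in X_i$, define
\[
T_j=\{t\in S_i:\ a_{it}b_{jt}\ge\eta\,u_i(j)>0\},\qquad
v_j=\ip{a_i|_{T_j}}{b_j}.
\]
Omitting the coordinates outside $S_i$ loses at most $d\eta U_i$. The further restriction to $T_j$ loses at most $d\eta\,u_i(j)$ on good $j$. Therefore
\begin{equation}\label{eq:signif}
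\sum_{j\in X_i}v_j\ge(1-2d\eta)U_i .
\end{equation}
For $U_i>0$ and nonempty $T$, define the \emph{class} $Y_{i,T}=\{j\in X_i:T_j=T\}$. It is \emph{alive at time} $s\ge i$ if
\[
\sum_{j\in Y_{i,T}\cap V_s}v_j\ge\beta U_i .
\]

\begin{lemma}[Exchange]\label{lem:exchange}
Let $i,k\le s$, and suppose that $Y_{i,T}$ and $Y_{k,T}$ are both alive at time $s$. Then any two of the ratios $a_{it}/a_{kt}$, $t\in T$, differ by a factor of at most $\Gamma$.
\end{lemma}

\begin{proof}
Assume $i\ne k$. Both agent vectors are positive on $T$. Put
\[
Y=Y_{i,T}\cap V_s,\quad Y'=Y_{k,T}\cap V_s,\quad
\rho=\eta\max_{t\in T}\frac{a_{kt}}{a_{it}},\quad
\rho'=\eta\max_{t\in T}\frac{a_{it}}{a_{kt}} .
\]
By the definition of $T_j$,
\[
u_k(j)\ge\rho\,u_i(j)\quad(j\in Y),\qquad
u_i(j)\ge\rho'u_k(j)\quad(j\in Y').
\]
If the assertion fails, then $\rho\rho'>\eta^2\Gamma=dC/\beta\ge4$.

Let $h=\max_{j\in Y}u_i(j)$ and $h'=\max_{j\in Y'}u_k(j)$. The product of $\rho h/h'$ and $\rho'h'/h$ exceeds $4$. By symmetry, we may assume $\rho h>2h'$. Choose $j\in Y$ with $u_i(j)=h$. Since $j\in V_s$, inequality~\eqref{eq:box} gives $\rho h\le u_k(j)\le dCU_k$. Thus
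\[
\frac h{\rho'}=\frac{\rho h}{\rho\rho'}<\beta U_k\le u_k(Y').
\]
Collect goods of $Y'$ one at a time until their value to $k$ first reaches $h/\rho'$. The resulting set $Z$ satisfies
\[
\frac h{\rho'}\le u_k(Z)<\frac h{\rho'}+h'<\frac{\rho h}4+\frac{\rho h}2<u_k(j).
\]
Moreover, $u_i(Z)\ge\rho'u_k(Z)\ge h=u_i(j)$. Exchanging $j$ for $Z$ strictly benefits $k$ and does not harm $i$. This contradicts Pareto optimality.
\end{proof}

\subsection{Representing the optimum by a path}

\begin{lemma}[Representation]\label{lem:complete}
There is a complete path whose $i$th role has value at least $(1-(2d+3)\eta)U_i$ for every $i$.
\end{lemma}

\begin{proof}
\textbf{The roles.}
Role $i$ has label $g_i$. If $U_i=0$, which can happen only for $p>0$, it has no requests. Suppose that $U_i>0$.

For each class $Y_{i,T}$, take the first time $s\in\{i,\dots,n+1\}$ at which it is not alive, and discard the goods in $Y_{i,T}\cap V_s$. Also discard the goods with $T_j=\varnothing$. Their $v_j$ sum to at most $2^d\beta U_i=\eta U_i$. Since the sets $V_s$ decrease,
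\begin{equation}\label{eq:alive}
\text{if $s\ge i$ and $j\in X_i\cap V_s$ is retained, then its class is alive at time $s$.}
\end{equation}

Let $\theta_i$ be the power of two with $\beta U_i/2<\theta_i\le\beta U_i$. We attach each retained good to a request and give it an integer \emph{share}.
\begin{itemize}
\item A good with $v_j>\theta_i$ has its own unit request and share $1$. The request has set $T_j$, and its threshold is $v_j$ rounded down to $\F$. This threshold is at least $\theta_i$.
\item The other retained goods of a class $Y_{i,T}$ form one bulk request with set $T$ and threshold $\theta_i/M$. Good $j$ has share $\lfloor Mv_j/\theta_i\rfloor\le M$, and the amount is the sum of these shares. Goods of share zero are discarded, and requests of amount zero are omitted.
\end{itemize}
All thresholds belong to $\Theta$. There are at most $2/\beta$ unit requests and at most $2^d-1$ bulk requests.

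Rounding the unit thresholds loses at most $\eta U_i$. Rounding the bulk shares loses at most $m\theta_i/M\le\theta_i$. Subtracting $M$ in the definition of role value loses at most $\theta_i$ per bulk request. The last two losses total at most $2^d\theta_i\le\eta U_i$. Together with the discarded goods and~\eqref{eq:signif}, this gives the stated value.

\medskip\noindent\textbf{The path.}
For $s=1,\dots,n$, perform the following round.
\begin{enumerate}
\item[(i)] Process the agents $i\in P_s\setminus P_{s-1}$ in input order, using the labels $g_i$.
\item[(ii)] Open role $s$.
\item[(iii)] Process the goods in $V_s\setminus V_{s+1}$ in input order. Each retained good subtracts its current share from the counter of its current request type.
\item[(iv)] If $s<n$, repeatedly double any bulk type that has a positive counter and satisfies $\ip f{z(s+1)}\le M/2$. The unprocessed goods attached to it move to the new type, and their shares double.
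\end{enumerate}
The processed sets are always simple. Since $X_s\subseteq V_s$, role $s$ is opened before any of its goods is processed.

Call a retained good \emph{pending} if its role has been opened but the good has not been processed. We maintain three properties:
\begin{itemize}
\item each counter $\lambda(f,c)$ is the sum of the shares of the pending goods attached to $(f,c)$;
\item the share of such a good $j$ is a positive integer at most $w_{f,c}(j)$;
\item if $j\in X_i$, then $f$ is a positive multiple of $a_i|_{T_j}$.
\end{itemize}
Opening a role and processing a good preserve these properties. During step (iv), pending goods lie in $V_{s+1}$. A doubling therefore gives $\ip{2f}{b_j}\le M$ for each good concerned, so its doubled share is still at most its weight. Writing $2f=a_i|_{T_j}/\theta'$, we also obtain $\theta'\ge v_j/M\ge v_{\min}/M$. Thus $\theta'\in\Theta$, the doubling is allowed, and step (iv) terminates.

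It follows that $0\le\lambda\le mM$ throughout. Clearly $|\kappa|\le n$, and all counters end at zero. It remains to bound the numbers of nonzero counters.

\medskip\noindent\textbf{Few labels.}
At a moment in round $s$, call $i$ \emph{unbalanced} if exactly one of the following has occurred: agent $i$ has been processed, or role $i$ has been opened. Only labels of unbalanced agents can have nonzero counters. We claim that every unbalanced agent satisfies
\[
a_i\le y(s)\le y(i).
\]
For $p<0$, every agent is processed before her role is opened. An unbalanced agent therefore has $i\in P_s$ and $i\ge s$, which proves the claim. For $p>0$, an unbalanced agent has $i\le s$, so $y(s)\le y(i)$. Either $i=s$, or her role is open and $i\notin P_{s-1}$. In both cases, $a_i\le y(s)$.

For $t\in S_i$, the claim and~\eqref{eq:agentbox} give
\[
a_{it}\le y_t(s)\le y_t(i)\le\frac{CU_i}{B_{it}}\le\frac C\eta\,a_{it}.
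\]
Each coordinate of $g_i$ is thus zero or an element of $\F$ in $[\eta y_t(s)/C,\,y_t(s)]$. By~\eqref{eq:grid} and $C/\eta\le H$, there are at most $D_0$ such labels.

\medskip\noindent\textbf{Few request types.}
Consider the beginning of round $s$. Pending goods lie in $V_s$ and belong to roles $i<s$. We first show that every type $(f,c)$ with a positive counter satisfies
\begin{equation}\label{eq:window}
c/2\le\ip f{z(s)}\le cH .
\end{equation}
For a unit type, a pending good $j$ gives $\ip f{z(s)}\ge\ip f{b_j}\ge1$. For a bulk type, the lower bound follows from step (iv) of the preceding round.

For the upper bound, take a pending good attached to the type, and let $i$ be its owner. If its request has never been doubled, then $f\le c\,a_i/\theta_i$, and~\eqref{eq:box} gives $\ip f{z(s)}\le cH$. Otherwise, the last doubling produced $f$ with $\ip f{z(s')}\le M$ for some $s'\le s$. Since $z(s)\le z(s')$, the bound follows again.

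Now let $(f,c)$ and $(f',c)$ have positive counters and the same support $T$. The vectors $f$ and $f'$ are multiples of $a_i|_T$ and $a_k|_T$ for some $i,k<s$. By~\eqref{eq:alive}, the corresponding classes are alive at time $s$. Lemma~\ref{lem:exchange} shows that the ratios $f_t/f'_t$, $t\in T$, differ from one another by a factor of at most $\Gamma$. The quotient $\ip f{z(s)}/\ip{f'}{z(s)}$ is a weighted average of these ratios. By~\eqref{eq:window}, it lies in $[1/(2H),2H]$. Therefore
\[
\frac1{2H\Gamma}\le\frac{f_t}{f'_t}\le2H\Gamma\qquad(t\in T).
\]
Fix one vector $f'$ for each pair $(T,c)$ that occurs. Every nonzero coordinate of $f$ is a quotient of two elements of $\F$. By~\eqref{eq:grid}, at most $D_0$ counters are positive at the beginning of the round.

Opening the role adds at most $2/\beta+2^d$ types. No other transition increases the number of positive counters. This number is therefore at most $D$ throughout, and the path lies in the state graph.
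\end{proof}

\subsection{Approximation guarantee and running time}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p\ne0$]
For finite $p$, let $\phi(\nu)=\nu^p$ if $p>0$ and $\phi(\nu)=-\nu^p$ if $p<0$. Give the opening of a role of value $\nu$ a rational reward in $[\phi((1-\eta)\nu),\phi(\nu)]$. Since $p$ is a fixed rational, bisection finds such a reward in polynomial time. Other transitions have reward zero. Compute a complete path of maximum total reward. For $p=-\infty$, compute instead a complete path that maximizes the least value of an opened role. Both are standard computations in an acyclic graph.

Compare this path with the one in Lemma~\ref{lem:complete}. The $p$-mean of its role values is at least $(1-\eta)(1-(2d+3)\eta)$ times the optimum of the rounded instance. Apply Lemma~\ref{lem:sound} and account for the initial rounding. The resulting allocation has welfare at least
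\[
(1-\eta)^3\bigl(1-(2d+3)\eta\bigr)\OPT_p\ge\bigl(1-(2d+6)\eta\bigr)\OPT_p\ge(1-\varepsilon)\OPT_p
\]
in the original instance.

There are $L^{O(d)}$ simple sets. The numbers of labels, thresholds, and counter values are polynomial in $L$, $2^d$, and $1/\eta$, and all numbers used have polynomial encoding length. A state has at most $2D$ nonzero counters, and a role has at most $D$ requests. The graph can therefore be built and searched in time $(2^dL/\eta)^{O(D)}=L^{(2d/\varepsilon)^{O(d)}}$.
\end{proof}

\subsection{Item multiplicities and fair shares}

\begin{corollary}
The PTAS of Theorem~\ref{thm:main} extends to item multiplicities encoded in binary, with agents listed individually.
\end{corollary}

\begin{proof}
We use the universal partition lemma of~\cite[Section~5.2]{NE}. For integers $N\ge1$ and $s\ge2$, it computes in time polynomial in $s$ and $\log N$ a partition of $N$ into $O(s(1+\log N))$ parts. Every way of writing $N$ as a sum of $s$ nonnegative integers arises by grouping these parts. Apply it to each item multiplicity with $s=\max\{n,2\}$. Replace a part consisting of $r$ copies of good $j$ by one good with vector $rb_j$. The new instance has polynomial size, $d$ features, and the same attainable utility vectors.
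\end{proof}

The maximin share $\mu_i$ of agent $i$ is the optimal egalitarian welfare of $n$ agents who all have her utility function.

\begin{corollary}
Fix $d$ and $\varepsilon$. Suppose that an instance with $d$ features and individually listed agents and goods has an allocation giving every agent at least $\alpha\mu_i$. Without knowing $\alpha$, one can compute in polynomial time an allocation giving every agent at least $(1-\varepsilon)\alpha\mu_i$.
\end{corollary}

\begin{proof}
Compute $\tilde\mu_i\in[(1-\varepsilon/2)\mu_i,\mu_i]$ using the PTAS for identical agents~\cite{Woe}. Remove the agents with $\mu_i=0$; if none remain, any allocation suffices. Replace each $a_i$ by $a_i/\tilde\mu_i$, and apply Theorem~\ref{thm:main} with $p=-\infty$ and accuracy $\varepsilon/2$.
\end{proof}

\section{A PTAS for Nash Welfare with a Fixed Rank}\label{sec:nash}

Rescaling an agent's utilities does not change which allocations maximize Nash welfare. We use this freedom to reduce fixed rank to a fixed number of agent types. We then apply the following result.

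\begin{theorem}[\cite{NER}; see also {\cite[Section~6]{NE}}]\label{thm:types}
For every fixed number of agent types, maximizing Nash welfare under additive nonnegative rational utilities has a PTAS in the compact model. The number of item types is unrestricted.
\end{theorem}

\begin{theorem}\label{thm:nash}
For every fixed $d$, maximizing Nash welfare has a PTAS in the compact model on instances whose nonnegative utility matrix has rank at most $d$. The numbers of agent types and item types are unrestricted.
\end{theorem}

\begin{proof}
Let $u_1,\dots,u_K$ be the utility functions of the nonempty agent types, viewed as vectors indexed by item types. Let $r\le d$ be the dimension of their span. If some $u_\sigma$ is zero, every allocation is optimal, so assume otherwise. Let $\eta=1/\lceil(2d+2)/\varepsilon\rceil$. Choose an integer $R\ge2$ with $\log R=O(L)$ that bounds the ratio of any bundle value to any positive item value.

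\medskip\noindent\textbf{The algorithm.}
Enumerate all bases $g_1,\dots,g_r$ of the span in which each $g_s$ has the form $2^{-e}u_\tau$, with $\tau\in[K]$ and an integer $0\le e\le\lceil K\log R\rceil$. There are polynomially many choices. For each basis and type $\sigma$, write
\[
u_\sigma=c_\sigma\sum_{s=1}^r\omega_{\sigma s}g_s,
\qquad c_\sigma>0,\qquad \max_s|\omega_{\sigma s}|=1 .
\]
Round each $\omega_{\sigma s}$ down to a multiple $\hat\omega_{\sigma s}$ of $\eta$. Define an additive utility function by
\[
\hat u_\sigma(j)=\max\Bigl\{0,\ \sum_s\hat\omega_{\sigma s}g_s(j)\Bigr\}.
\]
The functions $g_s$ are nonnegative. Hence every bundle $Z$ satisfies
\begin{equation}\label{eq:sandwich}
\frac{u_\sigma(Z)}{c_\sigma}-\eta\sum_sg_s(Z)\le\hat u_\sigma(Z)\le\frac{u_\sigma(Z)}{c_\sigma}.
\end{equation}

There are at most $(2/\eta+1)^d$ different functions $\hat u_\sigma$. Merge equal ones and apply Theorem~\ref{thm:types} with accuracy $\eta$. Distribute the resulting bundles among the original types, which adds at most $K$ records to the output.

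Among the allocations obtained from all bases, return one whose original Nash welfare is within a factor $1-\eta$ of the best. Zero welfare is detected exactly. Positive welfare is compared by approximating a polynomial number of logarithms.

\medskip\noindent\textbf{A good basis exists.}
Assume $\OPT_0>0$, and let $X$ be optimal, with utilities $U_k>0$. For types $\sigma$ and $\tau$, define
\[
\pi(\sigma,\tau)=\max\Bigl\{\frac{u_\tau(X_k)}{U_k}:\ k\text{ has type }\sigma\Bigr\}.
\]
We have $\pi(\sigma,\sigma)=1$. Along any cycle of distinct types, the product of these numbers is at most $1$. Otherwise, rotating the bundles of the maximizing agents would increase the Nash welfare.

Let $\alpha_\tau$ be the largest product along a walk ending at $\tau$, where the empty walk has product $1$. Then $1\le\alpha_\tau\le R^K$ and $\alpha_\tau\ge\alpha_\sigma\pi(\sigma,\tau)$. Round each $\alpha_\tau$ up to a power of two $\alpha'_\tau$. For every agent $k$ of type $\sigma$ and every type $\tau$,
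\begin{equation}\label{eq:potential}
\frac{u_\tau(X_k)}{\alpha'_\tau}\le\frac{U_k}{\alpha_\sigma}\le\frac{2U_k}{\alpha'_\sigma}.
\end{equation}

Among the vectors $u_\tau/\alpha'_\tau$, choose a basis $g_1,\dots,g_r$ of maximum volume. This basis is enumerated. By Cramer's rule, every $u_\sigma/\alpha'_\sigma$ has coefficients in $[-1,1]$ in this basis, so $c_\sigma\le\alpha'_\sigma$. For an agent $k$ of type $\sigma$, inequality~\eqref{eq:potential} gives $\sum_sg_s(X_k)\le2dU_k/c_\sigma$. By~\eqref{eq:sandwich},
\[
\hat u_\sigma(X_k)\ge(1-2d\eta)\frac{U_k}{c_\sigma}.
\]

Let $\bar c$ be the geometric mean of the numbers $c_\sigma$, taken over all agents. The modified instance has optimum at least $(1-2d\eta)\OPT_0/\bar c$. By the upper bound in~\eqref{eq:sandwich}, the original welfare of any allocation is at least $\bar c$ times its modified welfare. The returned allocation therefore has welfare at least
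\[
(1-\eta)^2(1-2d\eta)\OPT_0\ge(1-\varepsilon)\OPT_0 .\qedhere
\]
\end{proof}

\section{Conclusion}

A fixed number of nonnegative features suffices for a PTAS for every fixed rational $p$ and for egalitarian welfare. Few agent types and few item types are thus two cases of one tractable structure, and that structure does not require any repetition among agents or goods. With logarithmically many features, approximation is hard for every $p<1$.

Several questions remain. For $p\ne0$, our algorithm needs nonnegative feature vectors and individually listed agents. It therefore does not replace the compact-model schemes of~\cite{NE}. We do not know whether either requirement can be removed, as both can for Nash welfare. It is also open whether the running time can be improved to $f(d,\varepsilon)L^{O(1)}$, and whether Nash welfare with arbitrary agent weights has a PTAS at fixed rank.

\end{document}
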